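\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}
\newcommand{\de}{\mathrm{d}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mpl}{M_{\mathrm{Pl}}}
\newcommand{\GR}{\mathrm{GR}}

\begin{document}
\title{The speed of tensor modes in the scalar CMB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{It has been argued, in a fluid approximation, that removing a tensor speed $c_T\neq1$ by a disformal transformation displaces the acoustic peaks of the CMB. We ask what $c_T$ does to the scalar CMB when the theory of gravity is left unspecified. For local theories with adiabatic initial conditions we prove that, at second order in gradients, scalar and tensor modes generate the same shear and photon quadrupole per unit spatial curvature. At fixed background, Planck mass and primordial spectrum, the large angle $EE$ spectrum from recombination is therefore multiplied by $\langle c_T^2\rangle^2$, the square of a weighted time average. No primordial gravitational waves are needed. When signals have finite speed, an exact sum rule recovers this average from the polarisation source at acoustic wavenumbers and gives a sharp lower bound on the imprint there. We also show that the change in the spectrum cannot be confined to finitely many multipoles. Finally we find exactly when a running Planck mass cancels the long wavelength effect, and show that this cannot happen for the quartic Galileon.}
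\maketitle

\section{Introduction}

Gravitational waves give some of the cleanest tests of general relativity. The event GW170817 showed that their speed $c_T$ agrees with that of light to about one part in $10^{15}$~\cite{GW}, which removed many models of dark energy~\cite{CV,EZ}. That measurement concerns the nearby universe and high frequencies~\cite{dRM}, and leaves open the speed of horizon sized modes before recombination. The usual model independent probe of this regime is the $B$-mode spectrum~\cite{ABP,Raveri}, which requires a detectable background of primordial tensors.

During inflation $c_T$ can be set to one by a disformal transformation~\cite{Bek,CGNV}. Burrage, Cespedes and Davis~\cite{BCD} asked whether the same is true at later times. Working with a constant speed and two fluids, they found that the acoustic peaks and the damping tail are rescaled, and concluded that $c_T$ cannot be removed from the CMB. Observables do not change when all fields, matter included, are transformed~\cite{DNS,CCY}, so this conclusion has to be read as a comparison between different theories. The peak shift then depends on the theory, as we will see. It is natural to look for an imprint that does not.

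Several links between tensor and scalar modes are known. Saltas et al.~\cite{Saltas} showed in Horndeski, Einstein-aether and bimetric theories that gravitational slip comes with modified tensor propagation, and conjectured that this is general. Beyond Horndeski theories violate the correspondence, and tuned Horndeski theories can hide the slip~\cite{Sawicki,LT}. The results closest to ours are the superhorizon adiabatic solutions of Horndeski and beyond Horndeski theories~\cite{GLV} and of Einstein-aether theory~\cite{AFG}. These were derived from the explicit field equations and contain the coefficients of the tensor action. Treatments that do not specify the theory have left the superhorizon slip as a free function~\cite{Bert,LRH}.

In this work we obtain three results without using any scalar field equation. First, locality and spatial coordinate invariance force the adiabatic scalar mode to obey the tensor equation at order $k^2$, whatever the number of fields or derivatives. This fixes the superhorizon slip, the Sachs--Wolfe amplitude and the large angle polarisation. Second, in a causal theory the same information is contained in the acoustic oscillations, through the sum rule (\ref{sumrule}), and their modification obeys the lower bound (\ref{bound}). Third, the primary $EE$ spectrum above any given multipole determines the large angle amplitude exactly. Collisions and free streaming are kept throughout, and $c_T$ may depend on time.

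The first step builds on the adiabatic modes of~\cite{Weinberg,TU} and on the gradient expansion of general relativity~\cite{CDLP}. Causality was applied to polarisation in~\cite{SZ}. Compactly supported Green's functions, and sum rules for their spatial integrals, were introduced in~\cite{BB}. Our interpolation formula is a variant of the classical ones for functions of exponential type~\cite{Boas}. To our knowledge the general relation and the two causal consequences are new.

The paper is organised as follows. Section~\ref{sec:disf} identifies the frame independent speed. Section~\ref{sec:eq} relates scalar and tensor modes, and section~\ref{sec:cmb} applies this to the CMB. In section~\ref{sec:gal} we study when the effect can be cancelled and treat the quartic Galileon. We conclude in section~\ref{sec:conc}. Three proofs are given in the appendices.

\section{Disformal transformation}\label{sec:disf}

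Take a flat FRW background with conformal time $\tau$, let $n_\mu$ be the unit normal to its slices, and define
\begin{equation}
\tilde g_{\mu\nu}=C(\tau)\left[g_{\mu\nu}+(1-c^2(\tau))n_\mu n_\nu\right].
\end{equation}
The new conformal time satisfies $\de\tilde\tau=c\,\de\tau$, so every comoving speed is divided by $c$. The choice $c=c_T$ gives gravitons unit speed and photons speed $1/c_T$. The ratio of the two is unchanged, and so is any measured anisotropy~\cite{DNS,CCY}.

We therefore work with the metric to which matter is minimally coupled. Photons have unit speed, the Boltzmann equations are standard, and $c_T$ is the invariant ratio. The question is whether a theory with $c_T\neq1$ can have the same scalar CMB as one with $c_T=1$.

\section{Field equations}\label{sec:eq}

\subsection{Long wavelength modes}

After removing the shift by a change of spatial coordinates, the metric is
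\begin{equation}
\de s^2=a^2(\tau)\left[-(1+2\delta N)\de\tau^2+(\delta_{ij}+h_{ij})\de x^i\de x^j\right].
\end{equation}
The residual transformations are $\delta h_{ij}=\partial_i\xi_j+\partial_j\xi_i$ with $\xi_i=\xi_i(\vec x)$. They leave invariant the shear and the linearised spatial Ricci tensor,
\begin{equation}
\sigma_{ij}=\tfrac12h'_{\langle ij\rangle},\qquad
R_{ij}=\tfrac12\left(k^2h_{ij}-k_ik_lh_{lj}-k_jk_lh_{li}+k_ik_jh_{ll}\right),
\end{equation}
where angle brackets denote the symmetric traceless part.

Let $Y$ stand for all other perturbations: the lapse, any extra fields, and the multipoles of matter. We split them into irreducible tensors under rotations and choose them invariant under $\xi_i$. This is possible because an isotropic background tensor is built from $\delta_{ij}$ and $\epsilon_{ijk}$, and we can subtract the same expression built from the perturbed metric. We make two assumptions.

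\begin{itemize}
\item[(i)] \emph{Locality.} The linearised equations are differential equations for $h_{ij}$ and $Y$, of any finite order and with time dependent coefficients. They are invariant under translations, rotations and $\xi_i(\vec x)$.
\item[(ii)] \emph{Adiabaticity.} In some slicing, as $k\to0$ along a fixed direction, $h_{ij}$ tends to a constant $h^{(0)}_{ij}$, while $h'_{ij}/k^2$ and $Y/k^2$ have finite limits. The convergence is locally uniform in time and includes the time derivatives appearing in the equations.
\end{itemize}

For the scalar mode $h^{(0)}_{ij}=2\zeta\delta_{ij}$, with $\zeta$ the primordial curvature perturbation. For a tensor mode $h^{(0)}_{ij}=\gamma^{(0)}_{ij}$ has helicity $\pm2$. The corresponding curvatures are
\begin{equation}
R^{(0)}_{\langle ij\rangle}=k_{\langle i}k_{j\rangle}\zeta\quad\text{(scalar)},\qquad
R^{(0)}_{\langle ij\rangle}=\tfrac12k^2\gamma^{(0)}_{ij}\quad\text{(tensor)}.
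\label{curv}
\end{equation}

Assumption (i) covers Horndeski theories and their higher order extensions, as well as Einstein-aether and Ho\v rava gravity. It excludes solids and a graviton mass defined with a fixed reference metric.

When the equations form a first order evolution system, (ii) is only a condition on the initial data. In that case $U=(h',Y)$ obeys $U'=\mathcal A(\tau,\vec k)U+\mathcal B(\tau,\vec k)h$, and $\mathcal B=O(k^2)$ by appendix~\ref{app:op}. The system for $U/k^2$ then has a regular limit, so (ii) holds at all times if it holds at one.

\subsection{Scalar and tensor fluctuations}

Consider the equations that transform as traceless tensors of rank two. Collect $\sigma_{ij}$ and the rank two variables among the $Y$ in a column $Z_{ij}$. These equations contain three kinds of terms.

The first kind involves $h'$ or $Y$ with no spatial derivative. Rotational invariance allows only $Z_{ij}$ to appear here, with coefficients that do not act on the indices.

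The second kind involves $h'$ or $Y$ with at least one spatial derivative. By (ii) these terms are $O(k^3)$.

The third kind involves $h_{ij}$ with no time derivative. Their sum has to vanish for $h_{ij}=k_i\xi_j+k_j\xi_i$. Appendix~\ref{app:op} shows that it is then a multiple of $R_{\langle ij\rangle}$, up to $O(k^3)$.

Hence
\begin{equation}
\mathcal D\,Z_{ij}+b(\tau)\,R^{(0)}_{\langle ij\rangle}=o(k^2),
\label{master}
\end{equation}
where $\mathcal D$ is a matrix of differential operators in $\tau$ and $b$ is a column of functions. Neither depends on the helicity.

For a mode of definite helicity there is only one traceless tensor of rank two, up to normalisation. So $Z_{ij}$ is proportional to (\ref{curv}), and taking $k\to0$ in (\ref{master}) gives
\begin{equation}
Z_{ij}=z(\tau)\,R^{(0)}_{\langle ij\rangle}+o(k^2),\qquad \mathcal Dz+b=0 .
\label{relation}
\end{equation}
\emph{Under (i) and (ii), the coefficients $z$ of the scalar mode and of the tensor mode solve the same ordinary differential equations.} They can differ only by a solution of $\mathcal Dz=0$, which is a homogeneous anisotropy of Bianchi I type.

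The relation does not extend to the next order. The operator $R_{ij}R^{ij}-\frac38R^2$ vanishes at quadratic order for scalars, since $R_{ij}R^{ij}=6k^4\zeta^2$ and $R=4k^2\zeta$. Adding it to the action changes the tensor equation at order $k^4$ and leaves the scalar equations alone.

\subsection{Modified speed of tensor modes}

From now on we consider theories whose tensor equation is
\begin{equation}
(a^2M^2\gamma_{ij}')'+a^2M^2c_T^2k^2\gamma_{ij}=2a^4\pi_{ij}+\dots
\label{tensor}
\end{equation}
Here $M(\tau)$ is the effective Planck mass and $\pi_{ij}$ is the anisotropic stress of matter. The dots stand for terms with a spatial derivative acting on $\gamma'$ or $Y$, or with at least three acting on $\gamma$. We take $M$ and $c_T$ positive and bounded, with $aM$ non-decreasing at early times.

Since $\mathcal D$ and $b$ can be read from the helicity two sector, the scalar mode obeys
\begin{equation}
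(a^2M^2\sigma_{ij})'+a^2M^2c_T^2R^{(0)}_{\langle ij\rangle}=a^4\pi_{ij}+o(k^2).
\label{shear}
\end{equation}
No other parameter of the theory enters.

\section{CMB}\label{sec:cmb}

\subsection{Boltzmann equation}

The anisotropic stress comes from photons and from neutrinos, which we take to be massless and collisionless. Write the quadrupole of the temperature perturbation in the direction $e^i$ as $\theta_{ij}e^ie^j$, so that each species contributes $\frac8{15}\rho\,\theta_{ij}$ to $\pi_{ij}$. Let $\Pi_{ij}$ be the source of polarisation, which is the combination $\Theta_2-\sqrt6E_2$ of~\cite{HW} normalised like $\theta_{ij}$.

The streaming terms couple these quantities to other multipoles through one gradient, so they are $O(k^3)$. The quadrupole equations of~\cite{HW} reduce to
\begin{equation}
\theta^{\nu\,\prime}_{ij}=-\sigma_{ij},\qquad
\theta^{\gamma\,\prime}_{ij}=-\sigma_{ij}-\Gamma\left(\theta^\gamma_{ij}-\tfrac1{10}\Pi_{ij}\right),\qquad
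\Pi_{ij}'=-\sigma_{ij}-\tfrac3{10}\Gamma\Pi_{ij},
\end{equation}
with $\Gamma=an_e\sigma_T$. Following (\ref{relation}) we set
\begin{equation}
\left(\sigma_{ij},\theta^\nu_{ij},\theta^\gamma_{ij},\Pi_{ij}\right)=\left(-\chi,u_\nu,u_\gamma,q\right)R^{(0)}_{\langle ij\rangle}+o(k^2).
\end{equation}
Together with (\ref{shear}) this gives the closed system
\begin{align}
(a^2M^2\chi)'&=a^2M^2(c_T^2-s),& s&\equiv\frac{8a^2}{15M^2}(\rho_\gamma u_\gamma+\rho_\nu u_\nu),\nonumber\\
u_\gamma'&=\chi-\Gamma\left(u_\gamma-\tfrac1{10}q\right),& u_\nu'&=\chi,\label{system}\\
q'&=\chi-\tfrac3{10}\Gamma q .\nonumber
\end{align}

Appendix~\ref{app:reg} shows that (\ref{system}) has exactly one regular solution, meaning one for which $aM\chi$, $u_\nu$, $u_\gamma$ and $q$ vanish as $\tau\to0$. This is the usual growing mode and we select it as our initial condition. Scalar and tensor modes then have identical $\chi$, $u_\nu$, $u_\gamma$ and $q$.

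The system is linear and its only source is $c_T^2$, so
\begin{equation}
q(\tau)=\int_0^\tau\de\tau'\,G(\tau,\tau')\,c_T^2(\tau').
\label{green}
\end{equation}
Here $G$ is the $q$ component of the source free solution that starts at $\tau'$ with $\chi=1$ and $u_\nu=u_\gamma=q=0$. It depends only on $a$, $M$, $\Gamma$ and the radiation densities.

\subsubsection*{Gravitational slip}

Newtonian gauge is reached by the time shift $\alpha=-\chi\zeta$ that removes the shear~\cite{MB}. With $\calH=a'/a$, the potentials at $k\to0$ are $\Psi=\alpha'+\calH\alpha$ and $\Phi=-\zeta-\calH\alpha$, and the photon monopole is $\Theta_0=-\calH\alpha$. Using (\ref{system}) we find
\begin{equation}
\Theta_0+\Psi=-\chi'\zeta,\qquad
\Phi-\Psi=\left(c_T^2-1-\frac{2M'}{M}\chi-s\right)\zeta .
\label{slip}
\end{equation}
For perfect fluids $s=0$, and standard tensor propagation implies that there is no superhorizon slip. This proves the long wavelength form of the conjecture of~\cite{Saltas} for all the theories considered here. In particular the beyond Horndeski exception of~\cite{Sawicki} disappears as $k\to0$.

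As a check, take constant $M$ and $c_T$ and tightly coupled photons in radiation domination. Then $\chi=5c_T^2\tau/(15+4f_\nu)$, where $f_\nu=a^2\rho_\nu/(3M^2\calH^2)$, and $\Psi=-10c_T^2\zeta/(15+4f_\nu)$. For $c_T=1$ this is the result of~\cite{MB}. In matter domination $\chi=c_T^2\tau/5$ and $\Theta_0+\Psi=-c_T^2\zeta/5$.

\subsection{Large angle polarisation}

For the scalar mode at any wavenumber define the transfer function $S$ by
\begin{equation}
\Pi_{ij}=S(k,\tau)\,\hat k_{\langle i}\hat k_{j\rangle}\,\zeta,\qquad F\equiv S/k^2,\qquad F(0,\tau)=q(\tau).
\end{equation}
We consider the primary signal, for which the visibility function $g(\tau)$ vanishes after a time $\tau_1$ at the end of recombination. Reionisation and lensing are not included. The spectrum of $\zeta$ is $Ak^{n_s-1}$ with $0<n_s<2$.

The polarisation source of~\cite{ZS} equals $-\frac2{15}S\zeta$, and their line of sight solution reads
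\begin{equation}
C_\ell^{EE}=\frac{(\ell+2)!}{(\ell-2)!}\,c_\ell,\qquad
c_\ell=4\pi A\int_0^\infty\de k\,k^{n_s-2}\left[\int_0^{\tau_1}\de\tau\,w\,F\,j_\ell(kr)\right]^2,
\label{los}
\end{equation}
where $r=\tau_0-\tau$ and $w=g/(10r^2)$. The quantity that will control the spectrum is
\begin{equation}
p\equiv\int_0^{\tau_1}\de\tau\,w\,r^{(1-n_s)/2}\,q(\tau).
\label{pdef}
\end{equation}

Large angles correspond to $\tau_0\to\infty$ at fixed $\ell$ and fixed early history. Set $k=x/\tau_0$, so that $F\to q$ and $kr\to x$. Suppose that $F$ is bounded, as follows from assumption (iii) below. The rescaled integrand is then bounded by a multiple of $x^{n_s-2}\min(x^4,x^{-2})$, and dominated convergence gives, for $p\neq0$,
\begin{equation}
C_\ell^{EE}=4\pi A\,p^2\,\frac{(\ell+2)!}{(\ell-2)!}\int_0^\infty\de x\,x^{n_s-2}j_\ell^2(x)\,\left[1+o(1)\right].
\label{lowl}
\end{equation}
For $n_s=1$ the leading term is $2\pi A(\ell-1)(\ell+2)p^2$.

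Now compare with a flat $\Lambda$CDM model in general relativity that has the same expansion history, ionisation history and radiation densities. Appendix~\ref{app:reg} shows that $\chi_\GR>0$ and $p_\GR>0$. If $M=\mpl$, then (\ref{green}) gives
\begin{equation}
\frac p{p_\GR}=\langle c_T^2\rangle\equiv\int_0^{\tau_1}\de\tau\,W(\tau)c_T^2(\tau),\qquad
W(\tau')=\frac1{p_\GR}\int_{\tau'}^{\tau_1}\de\tau\,w\,r^{(1-n_s)/2}G(\tau,\tau'),
\label{window}
\end{equation}
and $\int W\de\tau=1$. \emph{For the same primordial spectrum, the large angle limit is}
\begin{equation}
\frac{C_\ell^{EE}}{C_{\ell,\GR}^{EE}}\longrightarrow\langle c_T^2\rangle^2 ,
\label{ratio}
\end{equation}
\emph{which equals $c_T^4$ when the speed is constant before $\tau_1$.} For a general $M(\tau)$ the ratio is $(p/p_\GR)^2$, with $p$ still determined by (\ref{system}).

The window $W$ need not be positive when neutrinos are present. Its shape can be seen by approximating the universe as matter dominated, with no anisotropic stress and sudden last scattering at $\tau_*$. Then $p\propto\chi(\tau_*)$ and $W\simeq5\tau^4/\tau_*^5$, so the average is dominated by times near recombination.

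\subsection{Acoustic oscillations}

The limit (\ref{ratio}) applies for $\ell\ll\tau_0/\tau_1\sim50$, where cosmic variance is large and reionisation matters. One might think that a theory could differ there and still have standard acoustic oscillations. To exclude this we add a third assumption.

\begin{itemize}
\item[(iii)] \emph{Causality.} For $\tau\le\tau_1$, $\Pi_{ij}(\tau,\vec x)$ depends only on the values of $\zeta$ within a comoving distance $L$ of $\vec x$. Moreover $|S(k,\tau)|\le B$ for some constant $B$ and all real $k$.
\end{itemize}

Here $L$ is at least the distance travelled by the fastest signal, and we can take $L=\tau_1$ if nothing is superluminal. The bound on $S$ says that the quadrupole does not grow without limit on small scales. Theories with instantaneous modes need not satisfy (iii).

By the Paley--Wiener--Schwartz theorem, applied along a line in $\vec k$ space, $S$ is an even entire function of $k$ of exponential type at most $L$. For such a function, boundedness on the real axis implies $|S(k)|\le Be^{L|\mathrm{Im}\,k|}$, and Bernstein's inequality gives $|\partial_k^2S|\le BL^2$ for real $k$~\cite{Boas}. Since $S$ and $\partial_kS$ vanish at the origin,
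\begin{equation}
|F(k,\tau)|\le B\min\left(L^2/2,\,k^{-2}\right).
\label{Fbound}
\end{equation}

Introduce the variable $\omega$ by $\omega^2=k^2L^2+\pi^2/4$ and write $T(\omega)=S(k,\tau)$. Because $S$ is even, $T$ is an even entire function. Also $|\mathrm{Im}\,kL|\le|\mathrm{Im}\,\omega|+\pi/2$, so $|T|\le Be^{\pi/2}e^{|\mathrm{Im}\,\omega|}$. Consider
\begin{equation}
I(\omega)=\frac{\omega^2\,T(\omega)}{(\omega^2-\pi^2/4)^2\sin\omega}.
\end{equation}
On the square with corners $(N+\frac12)\pi(\pm1\pm i)$, $|\sin\omega|$ is bounded below by a fixed multiple of $e^{|\mathrm{Im}\,\omega|}$. Hence $I=O(N^{-2})$ there, the contour integral tends to zero, and the residues of $I$ sum to zero.

There is no pole at $\omega=0$. Near $\omega=\pm\pi/2$ we have $T\simeq q(\omega^2-\pi^2/4)/L^2$, and each of these points has residue $\pi q/(4L^2)$. At $\omega=\pm n\pi$ each residue is $(-1)^nn^2T(n\pi)/[\pi^2(n^2-\frac14)^2]$. Adding them gives the sum rule
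\begin{equation}
q(\tau)=\frac{L^2}{\pi}\sum_{n=1}^\infty(-1)^{n+1}\beta_n\,S(k_n,\tau),\qquad
k_n=\frac\pi L\sqrt{n^2-\tfrac14},\qquad
\beta_n=\frac{64n^2}{\pi^2(4n^2-1)^2}.
\label{sumrule}
\end{equation}
Applying the same argument to $T=\cos\omega$ shows that $\sum_n\beta_n=1$.

The left side of (\ref{sumrule}) is fixed by the tensor equation, while the right side involves only scalar modes with $kL\ge\sqrt3\pi/2$. For orientation, $L\simeq300$~Mpc and $r\simeq14$~Gpc place the first three wavenumbers at $\ell\simeq130$, $280$ and $430$, with weights $0.72$, $0.12$ and $0.05$. The first lies close to the first peak of the $EE$ spectrum.

Let $\bar S(k)$ be the source integrated over last scattering with the weight of (\ref{pdef}), and let $\Delta$ denote the difference from general relativity. Subtracting the two sum rules, \emph{every theory satisfying (i)--(iii) obeys}
\begin{equation}
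\sup_n|\Delta\bar S(k_n)|\;\ge\;\sum_n\beta_n|\Delta\bar S(k_n)|\;\ge\;\frac\pi{L^2}|\Delta p| .
\label{bound}
\end{equation}
For $M=\mpl$ we have $|\Delta p|=p_\GR|\langle c_T^2\rangle-1|$. The same bound holds at each time, with $S$ and $q$ in place of $\bar S$ and $p$.

The constant $\pi$ is the best that (iii) allows. Indeed $\Delta\bar S\propto\cos\sqrt{k^2L^2+\pi^2/4}$ is bounded, is of type $L$, vanishes at $k=0$, and gives equality. We do not claim that a particular Lagrangian produces this function.

\subsection{Damping tail}

The sum rule concerns the source. There is also an exact statement about the angular spectrum, valid on the full sky and for any thickness of the last scattering surface.

\emph{Suppose that two models satisfy (i)--(iii) with $L<\tau_0-\tau_1$, and have the same $n_s$ and the same primary $C_\ell^{EE}$ for all $\ell$ above some $\ell_0$. Then they have the same $C_\ell^{EE}$ for all $\ell\ge2$ and the same value of $Ap^2$.}

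To prove this, set $v=1-\cos\theta$ and form the correlation function
\begin{equation}
\Xi(v)=\sum_{\ell\ge1}\frac{2\ell+1}{4\pi}\,c_\ell\left[P_\ell(1-v)-1\right],\qquad0\le v\le2,
\label{Xi}
\end{equation}
with $c_1$ also defined by (\ref{los}). Let $v_c=2L^2/(\tau_0-\tau_1)^2$, which is less than $2$. Appendix~\ref{app:corr} shows that $\Xi$ on $(v_c,2)$ extends to a real analytic function on $(v_c,\infty)$, and that as $v\to\infty$
\begin{equation}
\Xi(v)=\mathrm{const}-b_0\,Ap^2\,V(\sqrt{2v})+O\big(v^{-(1+n_s)/2}\big),\qquad
V(x)=\frac{x^{1-n_s}-1}{1-n_s}.
\label{asym}
\end{equation}
Here $b_0>0$ depends only on $n_s$, and $V=\ln x$ for $n_s=1$.

If the spectra agree above $\ell_0$, the difference of the two functions $\Xi$ is a polynomial on $[0,2]$. Its continuation is the same polynomial. By (\ref{asym}) it grows more slowly than $v$, so it is constant and all the $c_\ell$ agree. Finally, $V(\sqrt{2v})$ does not approach any constant as fast as the error term, so the two values of $Ap^2$ agree. This completes the proof.

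In particular, take $M=\mpl$ and the same primordial spectrum as in general relativity. If $\langle c_T^2\rangle^2\neq1$, then $C_\ell^{EE}$ is modified at arbitrarily large $\ell$, whatever the scalar sector of the theory. This argument does not give the size of the change at a given multipole. The quantitative statement is (\ref{bound}).

\section{Galileons}\label{sec:gal}

\subsection{Hiding the tensor speed}

In Galileon theories $M$ varies together with $c_T$, so we need to know when their effects cancel. We keep the background of the reference $\Lambda$CDM model.

Suppose that $q=q_\GR$ at all times before $\tau_1$. The last equation of (\ref{system}) gives $\chi=\chi_\GR$, and then $u_\gamma$ and $u_\nu$ are also unchanged. Subtracting the first equation in the two theories we obtain
\begin{equation}
a^2\left(M^2c_T^2-\mpl^2\right)=\left[a^2\left(M^2-\mpl^2\right)\chi_\GR\right]'.
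\label{hide}
\end{equation}
Conversely, if (\ref{hide}) holds then the solution of general relativity solves (\ref{system}), and it is the regular one. So \emph{(\ref{hide}) is necessary and sufficient for the polarisation source to be standard at order $k^2$.}

If (\ref{hide}) fails and (iii) holds, the sum rule shows that the source is modified at acoustic wavenumbers at some time. The single number $p$ could still be unchanged through a cancellation between different epochs.

For $M=\mpl$, (\ref{hide}) requires $c_T=1$. In general write $M^2=\mpl^2(1+\lambda)$ and $\mu=\exp(-\int\de\tau\,s_\GR/\chi_\GR)$. Using $(a^2\chi_\GR)'=a^2(1-s_\GR)$, the condition becomes
\begin{equation}
(\mu\lambda)'=\frac{\mu\,(1+\lambda)}{\chi_\GR}\left(c_T^2-1\right).
\end{equation}
The factor multiplying $c_T^2-1$ is positive. Therefore, between any two times at which $M=\mpl$, a hidden $c_T-1$ must change sign or vanish identically. An episode of purely subluminal or purely superluminal propagation between two such times cannot be hidden, however the Planck mass evolves during it.

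\subsection{Quartic Galileon}

The quartic Galileon considered in~\cite{BCD} is the Horndeski theory with $G_4=\mpl^2/2-c_4X^2/\Lambda^6$, where $X=-(\nabla\phi)^2/2$. We allow arbitrary quadratic and cubic Horndeski terms, which do not enter (\ref{tensor}). From $M^2=2(G_4-2XG_{4X})$ and $M^2c_T^2=2G_4$~\cite{KYY} we have
\begin{equation}
M^2=\mpl^2(1+3\epsilon),\qquad c_T^2=\frac{1-\epsilon}{1+3\epsilon},\qquad
\epsilon=\frac{c_4\dot\phi^4}{2\Lambda^6\mpl^2}.
\end{equation}
Condition (\ref{hide}) now reads
\begin{equation}
(a^2\epsilon\chi_\GR)'=-\frac{a^2\epsilon\chi_\GR}{3\chi_\GR}.
\end{equation}
Since $\chi_\GR>0$, the modulus of $a^2\epsilon\chi_\GR$ cannot increase. It vanishes as $\tau\to0$ because $\epsilon$ is bounded, and so $\epsilon\equiv0$.

Thus, on a $\Lambda$CDM background, a quartic Galileon with $c_T\neq1$ always modifies the polarisation source. This does not require the Galileon perturbations to be screened or the quartic term to dominate the others, both of which were assumed in~\cite{BCD}.

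\subsection{Position of the peaks}

We finally return to the peak shift of~\cite{BCD}. Consider a single perfect fluid coupled to
\begin{equation}
S_g=\frac{M^2}2\int\de t\,\de^3x\,N\sqrt{{}^{(3)}g}\left(K_{ij}K^{ij}-K^2+c_T^2\,{}^{(3)}\!R\right),
\end{equation}
with $M$ and $c_T$ constant. In terms of $\hat g_{ij}=g_{ij}/c_T^2$ this is $c_T^3$ times the Einstein--Hilbert action. A fluid at rest on the slices has no momentum density and has stress $P\delta^i_j$, and neither these nor its conservation equations are affected by the rescaling.

Any solution of general relativity in comoving slicing therefore gives a solution of this theory with all lengths multiplied by $c_T$. The transfer functions are those of general relativity evaluated at $c_Tk$. This is the rescaled sound horizon of~\cite{BCD}, and at small $k$ it gives $\chi=c_T^2\chi_\GR$, as (\ref{system}) requires.

The change of sound speed here is a case of kinetic mixing with matter~\cite{GLPV,DHMV}. In Horndeski theories that mixing is absent, and matter keeps its usual sound speed at large $k$ for any $c_T$~\cite{GLPV}. Two theories with the same $M$ and $c_T$ can thus have different peak spacings, although they share the same long wavelength solution.

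\section{Conclusions}\label{sec:conc}

We have shown that the tensor equation determines the long wavelength shear and photon quadrupole of the adiabatic scalar mode in any local theory. For a standard Planck mass the large angle $E$-mode amplitude from recombination is proportional to $\langle c_T^2\rangle$. In a causal theory this number can be recovered from the acoustic oscillations, the size of their modification is bounded from below, and the change in the spectrum extends to arbitrarily high multipoles. This gives the conclusion of~\cite{BCD} a form that is independent of the frame, of the fluid approximation and of the scalar dynamics.

The results hold in linear theory, for a flat universe with adiabatic initial conditions. Two degeneracies remain. The $EE$ spectrum fixes $Ap^2$, so the primordial amplitude must be known from other data. A running Planck mass can cancel the leading effect on the source, but only if it satisfies (\ref{hide}).

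We have not derived a numerical constraint. The next step would be to include reionisation and lensing and to fit $p$ to polarisation data, which would test the speed of gravity at recombination without a detection of primordial tensor modes.

\appendix

\section{Invariant operators}\label{app:op}

Let $\mathcal O(\vec k)h$ be linear in $h_{ij}$, polynomial in $\vec k$, and zero for $h_{ij}=k_i\xi_j+k_j\xi_i$. Each part of fixed degree in $\vec k$ has the same property.

The part of degree zero vanishes, because the matrices $k_i\xi_j+k_j\xi_i$ span all symmetric matrices.

Any component of the part of degree one has the form $t^{lij}k_lh_{ij}$, with $t$ symmetric in its last two indices. The condition $t^{lij}k_lk_i=0$ makes $t$ antisymmetric in its first two. Then
\begin{equation}
t^{lij}=-t^{ilj}=-t^{ijl}=t^{jil}=t^{jli}=-t^{lji}=-t^{lij},
\end{equation}
so $t=0$. Hence $\mathcal O=O(k^2)$ for any index structure.

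Suppose now that $\mathcal O$ is a traceless tensor of rank two. Both $k_ik_j$ and $h_{ij}$ contain spins $0$ and $2$, and their product contains spin $2$ three times. The part of degree two is therefore
\begin{equation}
\alpha_1k^2h_{\langle ij\rangle}+2\alpha_2k_lk_{\langle i}h_{j\rangle l}+\alpha_3k_{\langle i}k_{j\rangle}h_{ll}.
\end{equation}
On $h_{ij}=k_i\xi_j+k_j\xi_i$ this equals
\begin{equation}
2(\alpha_1+\alpha_2)k^2k_{\langle i}\xi_{j\rangle}+2(\alpha_2+\alpha_3)(\vec k\cdot\vec\xi)\,k_{\langle i}k_{j\rangle}.
\end{equation}
It vanishes for all $\xi$ only if $\alpha_1=-\alpha_2=\alpha_3$, in which case the operator is $2\alpha_1R_{\langle ij\rangle}$. Parity invariance has not been used.

\section{The regular solution}\label{app:reg}

Let $m=a^2M^2$ and $d=q-u_\gamma$. From (\ref{system}),
\begin{equation}
u_\gamma'=\chi-\tfrac1{10}\Gamma(9u_\gamma-d),\qquad d'=\tfrac15\Gamma(3u_\gamma-2d).
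\end{equation}
Define
\begin{equation}
\mathcal E=m\chi^2+\tfrac8{15}a^4\left[\rho_\nu u_\nu^2+\rho_\gamma\left(u_\gamma^2+\tfrac16d^2\right)\right].
\end{equation}
Since $a^4\rho_\nu$ and $a^4\rho_\gamma$ are constant, regularity is the condition $\mathcal E\to0$ as $\tau\to0$, and
\begin{equation}
\mathcal E'=2mc_T^2\chi-m'\chi^2-\tfrac{16}{15}a^4\rho_\gamma\Gamma\left(\tfrac9{10}u_\gamma^2-\tfrac15u_\gamma d+\tfrac1{15}d^2\right).
\end{equation}
The last quadratic form is positive definite. Wherever $m'\ge0$ we therefore have
\begin{equation}
(\sqrt{\mathcal E})'\le c_T^2\sqrt m ,
\label{energy}
\end{equation}
and $\mathcal E$ is non-increasing for source free solutions.

The difference of two regular solutions is source free and has $\mathcal E\to0$ at early times, so it vanishes. This proves uniqueness.

For existence, start with zero data at $\tau_i>0$. Two such solutions, started at or before $\tau_i$, differ by a source free solution with $\sqrt{\mathcal E}\le\int_0^{\tau_i}c_T^2\sqrt m\,\de\tau$. They therefore converge as $\tau_i\to0$. The limit is regular by (\ref{energy}) and is given by (\ref{green}). At later times it continues uniquely as the solution of a linear system.

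\subsubsection*{Positivity in general relativity}

In flat $\Lambda$CDM we have $a(0)=0$ and $a''\ge0$, so $a/\tau$ is non-decreasing. The Friedmann equation at early times gives $a^4(\rho_\gamma+\rho_\nu)=3\mpl^2a'(0)^2$, and hence $\rho_\gamma+\rho_\nu\le3\mpl^2/(a\tau)^2$. From (\ref{energy}), $\sqrt{\mathcal E}\le\mpl a\tau/2$. The Cauchy--Schwarz inequality then gives
\begin{equation}
s_\GR^2\le\frac{8(\rho_\gamma+\rho_\nu)}{15\mpl^4}\,\mathcal E\le\frac25 .
\end{equation}
Thus $(a^2\chi_\GR)'=a^2(1-s_\GR)>0$ and $\chi_\GR>0$. The last equation of (\ref{system}) gives $q_\GR>0$, and so $p_\GR>0$.

\section{Correlation function}\label{app:corr}

Let $f_\tau(\vec y)$ be the three dimensional Fourier transform of $F(k,\tau)$. It is radial, and by (\ref{Fbound}) it is square integrable, uniformly in $\tau$. The function $yf_\tau(y)$ is proportional to the sine transform of $kF$, which is square integrable and of exponential type at most $L$. By the Paley--Wiener theorem $f_\tau$ vanishes for $y>L$.

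The convolution $\kappa=f_\tau*f_{\tau'}$ is therefore radial, uniformly bounded and supported in $y\le2L$. Its integral is $q(\tau)q(\tau')$. For any unit vector $\vec e$, averaging over the direction of $\vec y$ gives
\begin{equation}
F(k,\tau)F(k,\tau')\,j_0(kD)=\int\de^3y\,\kappa(y)\,j_0\big(k|D\vec e+\vec y|\big).
\label{mean}
\end{equation}

The series (\ref{Xi}) converges absolutely, by (\ref{Fbound}) and $\sum_{\ell\ge1}(2\ell+1)j_\ell^2(x)\le\min(1,x^2/3)$. Write $w_1,r_1$ for the values of $w,r$ at $\tau$, and $w_2,r_2$ for those at $\tau'$. The addition theorem for spherical Bessel functions gives
\begin{equation}
\Xi(v)=A\int\de\tau\,\de\tau'\,w_1w_2\int_0^\infty\de k\,k^{n_s-2}F(k,\tau)F(k,\tau')\left[j_0(kD_v)-j_0(kD_0)\right],
\end{equation}
where $D_v^2=(r_1-r_2)^2+2r_1r_2v$. We insert (\ref{mean}) and use
\begin{equation}
\int_0^\infty\de k\,k^{n_s-2}\left[j_0(kx_1)-j_0(kx_2)\right]=-b_0\left[V(x_1)-V(x_2)\right],
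\end{equation}
with
\begin{equation}
b_0=\int_0^\infty\de t\,t^{n_s-1}j_1(t)=2^{n_s-2}\sqrt\pi\,\frac{\Gamma\left(\frac{n_s+1}2\right)}{\Gamma\left(\frac{4-n_s}2\right)}>0 .
\end{equation}
For bounded $x_1,x_2$ the integral of the modulus is at most a multiple of $1+|V(x_1)|+|V(x_2)|$. This is locally integrable in $\vec y$, so the integrals can be interchanged. We obtain
\begin{equation}
\Xi(v)=\mathrm{const}-b_0A\int\de\tau\,\de\tau'\,w_1w_2\int\de^3y\,\kappa(y)\,V\big(|D_v\vec e+\vec y|\big).
\label{Xipos}
\end{equation}

For $v>v_c$ we have $D_v>2L$ at all $\tau,\tau'\le\tau_1$, so the argument of $V$ stays away from zero on the support of $\kappa$. The integrand is then analytic in a complex neighbourhood of any such $v$, uniformly in the other variables. Hence (\ref{Xipos}) defines a real analytic function on $(v_c,\infty)$.

For large $v$ we expand in $\vec y$. The linear term drops out because $\kappa$ is radial, so the $\vec y$ integral is $q(\tau)q(\tau')V(D_v)+O(v^{-(1+n_s)/2})$. Moreover
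\begin{equation}
V(D_v)=(r_1r_2)^{(1-n_s)/2}\,V(\sqrt{2v})+V(\sqrt{r_1r_2})+O\big(v^{-(1+n_s)/2}\big).
\end{equation}
Integrating over $\tau$ and $\tau'$ and using (\ref{pdef}) gives (\ref{asym}).

\begin{thebibliography}{99}
\bibitem{GW} B.~P.~Abbott et al., \emph{Gravitational waves and gamma-rays from a binary neutron star merger: GW170817 and GRB 170817A}, arXiv:1710.05834.
\bibitem{CV} P.~Creminelli and F.~Vernizzi, \emph{Dark energy after GW170817 and GRB170817A}, arXiv:1710.05877.
\bibitem{EZ} J.~M.~Ezquiaga and M.~Zumalac\'arregui, \emph{Dark energy after GW170817: dead ends and the road ahead}, arXiv:1710.05901.
\bibitem{dRM} C.~de Rham and S.~Melville, \emph{Gravitational rainbows: LIGO and dark energy at its cutoff}, arXiv:1806.09417.
\bibitem{ABP} L.~Amendola, G.~Ballesteros and V.~Pettorino, \emph{Effects of modified gravity on B-mode polarization}, arXiv:1405.7004.
\bibitem{Raveri} M.~Raveri, C.~Baccigalupi, A.~Silvestri and S.-Y.~Zhou, \emph{Measuring the speed of cosmological gravitational waves}, arXiv:1405.7974.
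\bibitem{Bek} J.~D.~Bekenstein, \emph{The relation between physical and gravitational geometry}, gr-qc/9211017.
\bibitem{CGNV} P.~Creminelli, J.~Gleyzes, J.~Nore\~na and F.~Vernizzi, \emph{Resilience of the standard predictions for primordial tensor modes}, arXiv:1407.8439.
\bibitem{BCD} C.~Burrage, S.~Cespedes and A.-C.~Davis, \emph{Disformal transformations on the CMB}, arXiv:1604.08038.
\bibitem{DNS} G.~Dom\`enech, A.~Naruko and M.~Sasaki, \emph{Cosmological disformal invariance}, arXiv:1505.00174.
\bibitem{CCY} T.~Chiba, F.~Chibana and M.~Yamaguchi, \emph{Disformal invariance of cosmological observables}, arXiv:2003.10633.
\bibitem{Saltas} I.~D.~Saltas, I.~Sawicki, L.~Amendola and M.~Kunz, \emph{Anisotropic stress as signature of non-standard propagation of gravitational waves}, arXiv:1406.7139.
\bibitem{Sawicki} I.~Sawicki, I.~D.~Saltas, M.~Motta, L.~Amendola and M.~Kunz, \emph{Non-standard gravitational waves imply gravitational slip}, arXiv:1612.02002.
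\bibitem{LT} L.~Lombriser and A.~Taylor, \emph{Breaking a dark degeneracy with gravitational waves}, arXiv:1509.08458.
\bibitem{GLV} J.~Gleyzes, D.~Langlois and F.~Vernizzi, \emph{A unifying description of dark energy}, arXiv:1411.3712, appendix A.
\bibitem{AFG} C.~Armendariz-Picon, N.~Fari\~na Sierra and J.~Garriga, \emph{Primordial perturbations in Einstein-aether and BPSH theories}, arXiv:1003.1283, appendix D.
\bibitem{Bert} E.~Bertschinger, \emph{On the growth of perturbations as a test of dark energy and gravity}, astro-ph/0604485.
\bibitem{LRH} M.-X.~Lin, M.~Raveri and W.~Hu, \emph{Phenomenology of modified gravity at recombination}, arXiv:1810.02333.
\bibitem{Weinberg} S.~Weinberg, \emph{Adiabatic modes in cosmology}, astro-ph/0302326.
\bibitem{TU} T.~Tanaka and Y.~Urakawa, \emph{Anisotropic separate universe and Weinberg's adiabatic mode}, arXiv:2101.05707.
\bibitem{CDLP} G.~L.~Comer, N.~Deruelle, D.~Langlois and J.~Parry, \emph{Growth or decay of cosmological inhomogeneities as a function of their equation of state}, Phys. Rev. D 49 (1994) 2759.
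\bibitem{SZ} D.~N.~Spergel and M.~Zaldarriaga, \emph{CMB polarization as a direct test of inflation}, astro-ph/9705182.
\bibitem{BB} S.~Bashinsky and E.~Bertschinger, \emph{Dynamics of cosmological perturbations in position space}, astro-ph/0202215.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press (1954), chapters 6 and 11.
\bibitem{HW} W.~Hu and M.~White, \emph{CMB anisotropies: total angular momentum method}, astro-ph/9702170.
\bibitem{MB} C.-P.~Ma and E.~Bertschinger, \emph{Cosmological perturbation theory in the synchronous and conformal Newtonian gauges}, astro-ph/9506072.
\bibitem{ZS} M.~Zaldarriaga and U.~Seljak, \emph{An all-sky analysis of polarization in the microwave background}, astro-ph/9609170.
\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, \emph{Generalized G-inflation}, arXiv:1105.5723.
\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, \emph{Exploring gravitational theories beyond Horndeski}, arXiv:1408.1952.
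\bibitem{DHMV} G.~D'Amico, Z.~Huang, M.~Mancarella and F.~Vernizzi, \emph{Weakening gravity on redshift-survey scales with kinetic matter mixing}, arXiv:1609.01272.
\end{thebibliography}
\end{document}
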